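\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zhat}{\widehat{\Z}}
\newcommand{\Ok}{\mathcal{O}_K}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Kcyc}{K^{\mathrm{cyc}}}
\newcommand{\Qcyc}{\Q^{\mathrm{cyc}}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix} #1 & #2 \\ #3 & #4\end{smallmatrix}\right)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Mat}{Mat}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title[Maximal adelic images with full 2-torsion]{A Short Proof of the Maximality Criterion for Elliptic Curves with Full 2-Torsion}
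\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Corwin, Feng, Li and Trebat-Leder determined when an elliptic curve with full 2-torsion over a number field has maximal adelic Galois image. Their proof rests on Greicius' description of the maximal closed subgroups of a product of profinite groups. We give a direct proof from one matrix identity and an induction on the primes, which also yields an exact formula for the index of the image. The same authors used computer calculations to produce an infinite family of curves with maximal image over $\Q(\alpha)$, where $\alpha^3+\alpha+1=0$. We reprove this by hand for a much larger family.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Fix a number field $K$ and an elliptic curve $E/K$. After a choice of basis, the action of Galois on the torsion points of $E$ is a continuous homomorphism
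\[
\rho_E\colon \Gal(\overline{K}/K)\rightarrow \GL_2(\Zhat)=\prod_\ell \GL_2(\Z_\ell).
\]
We write $H$ for its image and $H_\ell$ for the $\ell$-adic image, which is the projection of $H$ to $\GL_2(\Z_\ell)$. By the Weil pairing, $\det\rho_E$ is the cyclotomic character. It cuts out the field $\Kcyc$ generated over $K$ by all roots of unity.

Serre \cite{serre} proved that $H$ is open unless $E$ has complex multiplication. Greicius \cite{greicius} found a criterion for $H$ to equal $\GL_2(\Zhat)$ and gave the first example. Zywina \cite{zyw} showed that equality is the typical behavior when $K\neq\Q$ and $K\cap\Qcyc=\Q$.

Throughout this paper $E$ has full 2-torsion over $K$. Then $H$ is a closed subgroup of
\[
G:=\prod_\ell G_\ell,\qquad\text{where } G_2:=I+2\Mat_{2\times2}(\Z_2)\ \text{ and }\ G_\ell:=\GL_2(\Z_\ell)\text{ for odd }\ell,
\]
and we call the image \emph{maximal} if $H=G$. Our main purpose is to give a simpler proof of the following criterion of Corwin, Feng, Li and Trebat-Leder \cite[Theorem 1.1]{cflt}. The index formula is a by-product of the new proof.

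\begin{thm}\label{criterion}
Let $E$ be an elliptic curve with full $2$-torsion over a number field $K$. Its adelic image is maximal if and only if all of the following hold:
\begin{enumerate}
\item $H_\ell=G_\ell$ for every prime $\ell$,
\item $K(E[4])\cap\Kcyc=K(i)$,
\item $K\cap\Qcyc=\Q$.
\end{enumerate}
More precisely, condition $(1)$ alone implies that
\begin{equation}\label{index}
[G:H]=[K\cap\Qcyc:\Q]\cdot[K(E[4])\cap\Kcyc:K(i)].
\end{equation}
\end{thm}

The only earlier proof we know is the one in \cite{cflt}. It invokes \cite[Proposition 2.5]{greicius}, which describes the maximal closed subgroups of a product by means of a topological Goursat lemma. To apply that result one needs the nonabelian simple quotients of $\GL_2(\Z_\ell)$. One also needs the commutator subgroups of the $G_\ell$. These are quoted from Lang and Trotter \cite{lang_trotter} for odd $\ell$, and found for $\ell=2$ by a calculation modulo $8$ and successive lifting.

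We use none of these inputs. One factorization of $2\times2$ matrices gives all the commutator subgroups at once. The primes are then separated by the observation that, for $p<\ell$, the order of $G_p$ is prime to $\ell$. The argument occupies Section \ref{mainproof}, and its only arithmetic ingredients are the Weil pairing and Galois theory. Separating $\ell$-adic images through their pro-$\ell$ elements is a familiar idea; see for instance Serre's independence criterion \cite[\S8]{serre13}. The point here is that with full 2-torsion it works at every prime, including $\ell=3$, and needs no information about simple groups. Computing an index inside $\SL_2(\Zhat)$ is also standard; compare \cite[\S2]{zyw15}. For curves over $\Q$, where $H=G$ is impossible, the corresponding problem is treated by Mayle and Rakvi \cite{mayle_rakvi}.

The other theorem in the introduction of \cite{cflt} exhibits infinitely many curves with maximal image. This too has a short proof, and we need no computer.

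\begin{thm}\label{family}
Let $K=\Q(\alpha)$, where $\alpha$ is the real root of $x^3+x+1$. For integers $b\equiv5$ and $c\equiv4\pmod{12}$, put
\[
E_{b,c}/K\colon y^2=x\bigl(x-(\alpha^2+b\alpha+c)\bigr)\bigl(x-16(\alpha^2+\alpha+1)\bigr).
\]
Then $E_{b,c}$ has maximal adelic image if and only if $31(\alpha^2+b\alpha+c)$ is not a square in $K$. In particular, the image is maximal whenever $31\nmid 3b+c+9$.
\end{thm}

\begin{rem}
Theorem 1.3 of \cite{cflt} asserts maximality when
\[
b\equiv17\cdot37\cdot257\cdot509^2\cdot787\cdot827,\qquad c\equiv2^4\cdot17\cdot787\cdot827\cdot4657\cdot15649
\]
modulo $2^2\cdot3\cdot5\cdot7\cdot11\cdot13\cdot17\cdot29\cdot31\cdot47\cdot787\cdot827$. Such pairs satisfy $(b,c)\equiv(5,4)\pmod{12}$ and $(b,c)\equiv(10,29)\pmod{31}$, so $3b+c+9\equiv6\pmod{31}$. Hence that theorem is a special case of Theorem \ref{family}.
\end{rem}

The exceptional case in Theorem \ref{family} does occur.

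\begin{ex}
The image of $E_{233,160}$ is not maximal, because
\[
\alpha^2+233\alpha+160=(3\alpha^2+4)(6\alpha^2-\alpha-4)^2\quad\text{and}\quad 31=(3\alpha^2+4)(3\alpha^2+1)^2.
\]
\end{ex}

\section{The Criterion}

\subsection{Proof of Theorem \ref{criterion}}\label{mainproof}
A prime on a group denotes the closure of its commutator subgroup. Put
\[
S_\ell:=\{g\in\SL_2(\Z_\ell): g\equiv I \bmod 4\Z_\ell\},\qquad S:=\prod_\ell S_\ell,
\]
so that $S_\ell=\SL_2(\Z_\ell)$ for odd $\ell$. We write $U(x)=\smat{1}{x}{0}{1}$ and $L(x)=\smat{1}{0}{x}{1}$, and call these matrices \emph{elementary}. For every $\ell$, they belong to $G_\ell$ when $x\in2\Z_\ell$.

\begin{lemma}\label{commutator}
We have $G_\ell'=S_\ell$ for every $\ell$. For odd $\ell$, this group is generated by elementary matrices.
\end{lemma}

\begin{proof}
The determinant and reduction modulo $4\Z_\ell$ both map $G_\ell$ to abelian groups, so $G_\ell'\subseteq S_\ell$. With $\delta=\smat{-1}{0}{0}{1}\in G_\ell$ we have $\delta U(-x)\delta^{-1}U(x)=U(2x)$, and likewise for $L$. Hence $G_\ell'$ contains $U(x)$ and $L(x)$ for all $x\in4\Z_\ell$.

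Let $g=\smat{a}{b}{c}{d}\in S_\ell$. We may assume that $a$ is a unit, since otherwise $\ell$ is odd, $c$ is a unit, and we can replace $g$ by $U(1)g$. Then
\[
g=L(s)\,U(2)\,L(y)\,U(t),\qquad\text{where}\quad y=\frac{a-1}{2},\quad s=\frac{c-y}{a},\quad t=\frac{b-2}{a}.
\]
Indeed, both sides have determinant $1$ and the same first row and column. This proves the second assertion. All four factors lie in $G_\ell$, so $g$ is congruent to $L(s+y)U(t+2)$ modulo $G_\ell'$. As $a-1,b,c\in4\Z_\ell$, both $s+y$ and $t+2$ lie in $4\Z_\ell$. Therefore $g\in G_\ell'$.
\end{proof}

\begin{prop}\label{containsS}
A closed subgroup $H\subseteq G$ that surjects onto every $G_\ell$ contains $S$.
\end{prop}

\begin{proof}
By Lemma \ref{commutator}, $H'$ is a closed subgroup of $S$ that surjects onto every $S_\ell$. It suffices to show that its projection $N_\ell$ to $\prod_{p\le\ell}S_p$ is the whole product for each $\ell$. This holds for $\ell=2$, and we proceed by induction.

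Let $\ell$ be odd, and let $u\in S_\ell$ be elementary. Choose $h\in N_\ell$ with last coordinate $u$, and put $m=(\ell-1)!$. For a prime $p<\ell$, the order of the image of $S_p$ modulo $p^n$ is a power of $2$ if $p=2$, and is $p^{3n-2}(p-1)(p+1)$ otherwise. In both cases its prime factors are less than $\ell$, so it divides a power of $m$. On the other hand $m$ is a unit in $\Z_\ell$, so $m^{k!}\to1$ in $\Z_\ell$ as $k\to\infty$. Thus
\[
\lim_{k\to\infty}h^{m^{k!}}=(I,\dots,I,u),
\]
and this element lies in the closed group $N_\ell$. Since such $u$ generate $S_\ell$, the group $N_\ell$ contains the entire last factor. By induction it also surjects onto the product of the other factors, so it is the whole product.
\end{proof}

We now return to the Galois image $H$.

\begin{lemma}\label{modS}
For any $E/K$ with full $2$-torsion,
\[
[G:HS]=[K\cap\Qcyc:\Q]\cdot\frac{8}{[\Kcyc(E[4]):\Kcyc]}.
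\]
\end{lemma}

\begin{proof}
Let $G^1$ and $H^1$ be the kernels of the determinant on $G$ and $H$. Since $S$ is normal in $G$ and contained in $G^1$,
\[
[G:HS]=[\Zhat^\times:\det H]\cdot[G^1:H^1S].
\]
The determinant is the cyclotomic character, so the first factor is $[K\cap\Qcyc:\Q]$ and $H^1=\rho_E(\Gal(\overline{K}/\Kcyc))$. Reduction modulo $4$ identifies $G^1/S$ with the group of order $8$ generated by $U(2)$, $L(2)$ and $-I$. It identifies $H^1S/S$ with $\Gal(\Kcyc(E[4])/\Kcyc)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Condition (1) is clearly necessary, so assume it. Then $H=HS$ by Proposition \ref{containsS}. Let $F=K(E[4])\cap\Kcyc$, which contains $K(i)$ by the Weil pairing. Since $H_2=G_2$, we have $[K(E[4]):K]=16$ and $[K(i):K]=2$. Hence
\[
[\Kcyc(E[4]):\Kcyc]=[K(E[4]):F]=\frac{8}{[F:K(i)]},
\]
and Lemma \ref{modS} becomes \eqref{index}. The right side of \eqref{index} equals $1$ exactly when (2) and (3) hold.
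\end{proof}

\begin{rem}
Proposition \ref{containsS} has no analogue for $\GL_2(\Zhat)$. The groups $\GL_2(\Z_2)$ and $\GL_2(\Z_3)$ both map onto the symmetric group on three letters, and the resulting fiber product does not contain $\SL_2(\Z_3)$. This is the entanglement studied by Brau and Jones \cite{brau_jones}. Full 2-torsion removes it.
\end{rem}

\subsection{Checking the conditions}
Write $E$ as $y^2=x(x-A)(x-B)$ and put $C=A-B$. Recall that a point $P\neq O$ of $E$ over a field $F\supseteq K$ lies in $2E(F)$ if and only if $x(P)$, $x(P)-A$ and $x(P)-B$ are all squares in $F$ \cite[Theorem 4.2]{knapp}. Applied to the points of order $2$, this gives
\begin{equation}\label{fourtorsion}
K(E[4])=K(i,\sqrt{A},\sqrt{B},\sqrt{C}).
\end{equation}
The following form of the criterion makes the separate 2-adic test of \cite[\S2.3]{cflt} unnecessary.

\begin{cor}\label{test}
Suppose that $K\cap\Qcyc=\Q$. Then $H=G$ if and only if
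\begin{enumerate}[(i)]
\item $A$, $B$, $C$ are linearly independent in the $\F_2$-vector space $K^\times/\Q^\times K^{\times2}$, and
\item $H_\ell\supseteq\SL_2(\Z_\ell)$ for every odd $\ell$.
\end{enumerate}
\end{cor}

\begin{proof}
Restriction identifies $\Gal(\Kcyc/K)$ with $\Gal(\Qcyc/\Q)$, so the elements of $K^\times$ that become squares in $\Kcyc$ are those of $\Q^\times K^{\times2}$. By \eqref{fourtorsion} and Kummer theory, (i) says that $[\Kcyc(E[4]):\Kcyc]=8$. By Lemma \ref{modS}, this is equivalent to $HS=G$. So (i) and (ii) are necessary.

Conversely, assume (i) and (ii). Then $H_\ell S_\ell=G_\ell$ for all $\ell$, which gives $H_\ell=G_\ell$ for odd $\ell$. A proper closed subgroup of the pro-$2$ group $G_2$ lies in an open subgroup of index $2$, and every such subgroup contains $G_2'=S_2$. So $H_2=G_2$ as well. Now $H=HS=G$ by Proposition \ref{containsS}.
\end{proof}

\section{An Infinite Family}

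From now on $K=\Q(\alpha)$ and $E=E_{b,c}$ are as in Theorem \ref{family}. We first find the reduction types of $E$, and then check the two conditions of Corollary \ref{test}.

The polynomial $x^3+x+1$ has discriminant $-31$. Hence $\Ok=\Z[\alpha]$, only $31$ ramifies, and $K$ is not Galois over $\Q$, so that $K\cap\Qcyc=\Q$. The Minkowski bound is less than $2$ and there is just one real place, so the narrow class group is trivial. The prime $2$ is inert, and $3\Ok=\fp\fq$, where
\[
\fp=(1-\alpha),\qquad \fq=(3,\alpha^2+\alpha+2)
\]
have residue fields $\F_3$ and $\F_9$. The element $\varpi:=\alpha^2+\alpha+1=\alpha^2(1-\alpha)$ generates $\fp$.

Put $A=\alpha^2+b\alpha+c$, $B=16\varpi$ and $C=A-B$. Let $\iota\in\F_9$ be the class of $\alpha-1$ modulo $\fq$. Then $\iota^2=-1$, and the nonzero squares in $\F_9$ are $\pm1,\pm\iota$. Our congruences on $b$ and $c$ give
\begin{equation}\label{residues}
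A\equiv-\alpha^4\pmod 4,\qquad A\equiv1\pmod{\fp},\qquad (A,B,C)\equiv(\iota,-1,1+\iota)\pmod{\fq}.
\end{equation}
In particular $A$, $B$, $C$ are pairwise coprime.

\subsection{Semistability}
The change of variables and the choice of the prime $\fq$ below are taken from \cite[\S3]{cflt}.

\begin{prop}\label{reduction}
The curve $E$ is semistable, and $v_\fp(j_E)=-2$. It has good reduction at $\fq$, with $\#\widetilde{E}(\F_9)=8$.
\end{prop}

\begin{proof}
Substituting $(4x,\,8y+4\alpha^2x)$ for $(x,y)$ gives the equation
\[
y^2+\alpha^2xy=x^3-\frac{A+B+\alpha^4}{4}x^2+A\varpi x,
\]
which is integral by \eqref{residues}. It has $\Delta=(A\varpi C)^2$ and $c_4=A^2-AB+B^2$. A prime dividing $\Delta$ divides exactly one of $A$, $B$, $C$, and so does not divide $c_4$. Thus $E$ is semistable, $v_\fp(j_E)=-v_\fp(\Delta)=-2$, and the reduction at $\fq$ is good.

That reduction is $y^2=x(x-\iota)(x+1)$. The cubic vanishes at three elements of $\F_9$, and its other values are as follows.
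\[
\begin{array}{c|cccccc}
x & 1+\iota & -1-\iota & 1 & -\iota & 1-\iota & -1+\iota\\\hline
x(x-\iota)(x+1) & 1 & \iota & -1+\iota & 1-\iota & 1+\iota & 1+\iota
\end{array}
\]
Only the first two are squares, so there are $1+3+4=8$ points.
\end{proof}

\subsection{The 4-torsion field}

\begin{prop}\label{kummer}
The elements $A$, $B$, $C$ are dependent in $K^\times/\Q^\times K^{\times2}$ if and only if $31A$ is a square in $K$. In that case $31\mid 3b+c+9$.
\end{prop}

\begin{proof}
If $31A$ is a square, then the class of $A$ is trivial. Conversely, suppose that $A^{e_1}B^{e_2}C^{e_3}=rw^2$, where $r$ is a squarefree integer, $w\in K^\times$, and the $e_j\in\{0,1\}$ are not all zero. Valuations at $\fq$ show that $3\nmid r$. Valuations at $\fp$ then show that $e_2=0$. Modulo $\fq$, both $r$ and $A$ are nonzero squares while $C$ is not, so $e_3=0$. Thus $A=rw^2$.

If a prime $p\neq31$ divided $r$, then $A$ would have odd, hence positive, valuation at every prime above $p$. This would put $A$ in $p\Z[\alpha]$, whereas its coefficient of $\alpha^2$ is $1$. Reducing modulo $\fp$ gives $r\equiv1\pmod3$, so $r$ is $1$ or $31$. If $r=1$, then $-1$ is a square modulo $4\Ok$ by \eqref{residues}. But $z^2\equiv-1\pmod4$ forces $z\equiv1\pmod2$, and hence $z^2\equiv1\pmod4$. Therefore $r=31$.

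Finally, $x^3+x+1\equiv(x-3)(x-14)^2\pmod{31}$, so $31$ has valuation $1$ at the prime $(31,\alpha-3)$. If $31A$ is a square, this prime divides $A$, which means that $31\mid 9+3b+c$.
\end{proof}

\subsection{The $\ell$-adic image for odd $\ell$}
Let $\ell$ be odd and let $\omega$ be the mod $\ell$ cyclotomic character. We use the following facts about the inertia group $I_v$ at a prime $v$ of semistable reduction \cite[\S\S1.11--1.12]{serre}. If $v\nmid\ell$, then $I_v$ acts unipotently on $E[\ell]$. If $v\mid\ell$ and $v$ is unramified over $\Q$, then $I_v$ acts either irreducibly or with composition factors $1$ and $\omega$. The use of a unit in the next proof is due to Greicius \cite[\S3]{greicius}.

\begin{lemma}\label{irreducible}
The Galois module $E[\ell]$ is irreducible for every odd $\ell$.
\end{lemma}

\begin{proof}
For $\ell=31$, Proposition \ref{reduction} shows that Frobenius at $\fq$ has characteristic polynomial $T^2-2T+9=(T-1)^2+8$. This is irreducible modulo $31$.

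Let $\ell\neq31$, and suppose that $E[\ell]$ has a stable line. The characters on the line and on the quotient are unramified at the primes not above $\ell$. At each prime above $\ell$, one of them is unramified and the other agrees with $\omega$ on inertia. The residue degrees of these primes add up to $3$. So one of the two characters, say $\chi$, ramifies at no more than one prime $v$, and such a $v$ must have $K_v=\Q_\ell$.

Suppose that $\chi$ does ramify at $v$, and regard it as an id\`ele class character. The unit $u=-\alpha$ is positive at the real place, so $\chi_w(u)=1$ at all places $w\neq v$. Therefore $\chi_v(u)=1$. On $\Z_\ell^\times$ the character $\chi_v$ agrees with $\omega$, so its kernel there is $1+\ell\Z_\ell$. Thus $v$ divides $u-1=\alpha^3$, which is a unit. This contradiction shows that $\chi$ is unramified at every finite prime. Since the narrow class group is trivial, $\chi=1$.

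Consequently either $E$ or its quotient by the stable line has a $K$-rational point of order $\ell$. That curve is isogenous to $E$, so it too has good reduction at $\fq$ with $8$ points. Reduction at $\fq$ is injective on torsion, even for $\ell=3$, because $K_\fq/\Q_3$ is unramified \cite[IV.6.1 and VII.3.1]{silverman1}. So $\ell\mid8$, which is absurd.
\end{proof}

We finish with Serre's argument using two transvections \cite[IV.3.2]{serre98}. Carried out over $\Z_\ell$, it needs no lifting lemma and no special treatment of $\ell=3$.

\begin{prop}\label{odd}
For every odd $\ell$ we have $H_\ell\supseteq\SL_2(\Z_\ell)$.
\end{prop}

\begin{proof}
Let $F$ be the maximal abelian extension of $K_\fp=\Q_3$. Since $v_\fp(j_E)=-2$, the curve $E$ becomes isomorphic over $F$ to a Tate curve whose parameter $q\in\Q_3$ has valuation $2$ \cite[V.5.3]{silverman2}. As $F$ contains all roots of unity, $\Gal(\overline{F}/F)$ acts on a suitable basis of the Tate module by $\sigma\mapsto U(\kappa(\sigma))$, where $\kappa$ is the $\Z_\ell$-valued Kummer character of $q$.

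We claim that $\kappa$ is surjective. Otherwise $q^{1/\ell}\in F$. The extension $\Q_3(q^{1/\ell})/\Q_3$, which has degree $\ell$ because $\ell\nmid v_\fp(q)$, is then Galois and so contains $\mu_\ell$. As $[\Q_3(\mu_\ell):\Q_3]<\ell$, this forces $\mu_\ell\subset\Q_3$. But the only roots of unity in $\Q_3$ are $\pm1$.

Thus $H_\ell$ contains all the transvections $w\mapsto w+x\det(e,w)e$ with $x\in\Z_\ell$, where $e$ is the first basis vector. By conjugation, the same holds with $ge$ in place of $e$, for any $g\in H_\ell$. By Lemma \ref{irreducible} we can choose $g$ so that $e$ and $ge$ form a basis. In this basis $H_\ell$ contains every elementary matrix, and these generate $\SL_2(\Z_\ell)$ by Lemma \ref{commutator}.
\end{proof}

\subsection{Proof of Theorem \ref{family}}
Condition (ii) of Corollary \ref{test} holds by Proposition \ref{odd}. By Proposition \ref{kummer}, condition (i) holds exactly when $31A$ is not a square in $K$, and in particular whenever $31\nmid3b+c+9$.\hfill\qed

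\end{document}
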